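# The greatest cross norm as a sum of squares: a short proof of Rudolph's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudolph showed that convex increasing functions of the greatest cross norm, vanishing at 1, are entanglement measures. We derive his theorem from one formula: for a state $\rho$,

$$\|\rho\|_\gamma-1=\inf\ \tfrac12\sum_k\|u_k-v_k\|^2,$$

where the infimum is over all expressions $\rho=\sum_k|u_k\rangle\langle v_k|$ with product vectors $u_k,v_k$. The formula follows from the singular value decomposition by expanding a square. It gives all the axioms, monotonicity on average and the separability criterion, for any number of parties and all separable operations.

## 1. The theorem

Let $H=H_1\otimes\cdots\otimes H_n$. As in Rudolph's theorem, the spaces are finite dimensional, except in Section 5. A *state* is a positive operator of trace one. We write $uv^*$ for $|u\rangle\langle v|$ and $\|\cdot\|_1$ for the trace norm. The *greatest cross norm* is

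$$\|X\|_\gamma=\inf\Big\{\sum_k\|x_{k1}\|_1\cdots\|x_{kn}\|_1\ :\ X=\sum_k x_{k1}\otimes\cdots\otimes x_{kn}\Big\},\tag{1}$$

with finite sums. It is homogeneous and subadditive by its definition.

A *product vector* is a vector $a_1\otimes\cdots\otimes a_n$ of any length. A state is *separable* if it is a finite sum $\sum_k u_ku_k^*$ with product vectors $u_k$. The separable states are the convex hull of a compact set in finite dimensions, so they form a closed set. In particular, allowing countable mixtures, as in [1], gives the same set.

A *separable operation* is a map

$$\Lambda(X)=\sum_jK_jXK_j^*,\qquad K_j=K_{j1}\otimes\cdots\otimes K_{jn},\qquad \sum_jK_j^*K_j\le I.$$

The local output spaces may differ from the input spaces.

Every protocol of local operations and classical communication (LOCC) has this form, by the usual induction. In one step a party, knowing the earlier outcomes, applies local Kraus operators $A_{s|j}$ with $\sum_sA_{s|j}^*A_{s|j}\le I$. This replaces each $K_j$ by the product operators $A_{s|j}K_j$, and does not increase $\sum_jK_j^*K_j$. Adding an ancilla, discarding a subsystem, applying a unitary and measuring are all such steps.

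**Theorem.** Let $f:[1,\infty)\to\mathbb R$ be convex and nondecreasing with $f(1)=0$, for example $f(s)=s\log s$. For a state $\rho$ put $E_f(\rho)=f(\|\rho\|_\gamma)$.

- **(E0)** $E_f$ is well defined, nonnegative, and unchanged when the $H_i$ are embedded in larger spaces.
- **(E1)** $E_f$ vanishes on separable states.
- **(E2)** $E_f$ is invariant under local unitaries.
- **(E3)** $E_f(\Lambda(\rho))\le E_f(\rho)$ for every trace-preserving separable operation $\Lambda$, in particular for LOCC.
- **(E4)** $E_f$ is convex.

Moreover:

- **(A)** Let $\Lambda_a$ be separable operations whose sum does not increase the trace, and write $\Lambda_a(\rho)=p_a\rho_a$ with states $\rho_a$. Then
$$\sum_ap_a\big(\|\rho_a\|_\gamma-1\big)\le\|\rho\|_\gamma-1.$$
- **(F)** If $\|\rho\|_\gamma=1$, then $\rho$ is separable. Hence, if $f>0$ on $(1,\infty)$, then $E_f$ vanishes exactly on the separable states.

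This contains the main result of [1], Proposition 10, and its extensions there: general $f$ (Remark 11), faithfulness (Corollary 12), monotonicity on average under local projective measurements (Proposition 13), and the multipartite versions (Theorem 16 and Proposition 17).

## 2. Earlier proofs and what is new

**Earlier proofs.** Rudolph [1] uses three separate arguments. For (E3) he bounds product maps $T_1\otimes T_2$, quoting a theorem on the norm of a positive map on the trace class. For the projective case of (A) he uses the pinching inequality. For (E1) and (F) he quotes his separability criterion [2].

His reduction of LOCC to product maps needs a supplement. A composition of product maps sends product states to product states, whereas classical communication can create correlations. One must bound the *sum* over the branches of a protocol, not each branch separately.

The shortest proof of the criterion that I know is due to Pérez-García [3]; see also [4]. It obtains an optimal decomposition by compactness, and then uses the equality case of $|\operatorname{Tr}x|\le\|x\|_1$. It does not address monotonicity.

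Regula [5] proves faithfulness, convexity and monotonicity on average for a family of convex gauges that includes $\|\cdot\|_\gamma$. Arveson [6] and Aniello [7] treat the criterion in infinite dimensions.

The shortest complete route that I can assemble from known arguments has three parts:

1. Rewrite (1) in terms of rank-one operators.
2. Prove monotonicity from the Cauchy–Schwarz estimate $\sum_j\|K_ju\|\|K_jv\|\le\|u\|\|v\|$.
3. Prove $\|\rho\|_\gamma\ge1$ and analyse its equality case as in [3].

**What is new.** The contribution is formula (3) below and the proof it gives. I know of no earlier appearance of this formula. Its ingredients are standard: the rank-one description of the cross norm [3, 5], and the balanced factorization of the trace norm, familiar from low-rank optimization [8].

The simplification is that parts 2 and 3 stop being separate arguments. We carry out part 1 with balanced factors and subtract the trace. What remains is a sum of squares. It is visibly nonnegative, it is small only near separable states, and its monotonicity is just the hypothesis $\sum_j K_j^*K_j\le I$ evaluated at the vectors $u_k-v_k$.

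The proof needs no optimal decomposition, equality case, duality, pinching inequality or theorem on positive maps. Besides elementary algebra it uses the singular value decomposition and, for (F), the closedness of the separable states.

## 3. Proof

Call a finite sum $X=\sum_ku_kv_k^*$ with product vectors $u_k,v_k$ a *decomposition* of $X$.

**Lemma.** With infima over all decompositions of $X$,

$$\|X\|_\gamma=\inf\ \tfrac12\sum_k\big(\|u_k\|^2+\|v_k\|^2\big),\tag{2}$$

and, if $X$ is Hermitian,

$$D(X):=\|X\|_\gamma-\operatorname{Tr}X=\inf\ \tfrac12\sum_k\|u_k-v_k\|^2.\tag{3}$$

*Proof.* Each $u_kv_k^*$ is an elementary tensor whose cost in (1) is $\|u_k\|\|v_k\|\le\frac12(\|u_k\|^2+\|v_k\|^2)$. This gives "$\le$" in (2).

Conversely, the singular value decomposition writes any operator $x$ as $\sum_ra_rb_r^*$ with $\sum_r\|a_r\|^2=\sum_r\|b_r\|^2=\|x\|_1$. Do this for each factor of $x_1\otimes\cdots\otimes x_n$ and multiply out. The result is a decomposition with

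$$\sum_k\|u_k\|^2=\sum_k\|v_k\|^2=\|x_1\|_1\cdots\|x_n\|_1.$$

Applying this to every term in (1) gives "$\ge$".

If $X=X^*$, expanding the square gives

$$X+\tfrac12\sum_k(u_k-v_k)(u_k-v_k)^*=\tfrac12\sum_k\big(u_ku_k^*+v_kv_k^*\big).\tag{4}$$

Take traces and use (2) to obtain (3). ∎

*Proof of the Theorem.* Let $K_j$ be product operators with $\sum_jK_j^*K_j\le I$. A decomposition $\rho=\sum_ku_kv_k^*$ gives decompositions $K_j\rho K_j^*=\sum_k(K_ju_k)(K_jv_k)^*$, and

$$\sum_j\|K_j(u_k-v_k)\|^2\le\|u_k-v_k\|^2.$$

Sum over $k$ and take the infimum. By (3),

$$\sum_jD(K_j\rho K_j^*)\le D(\rho).\tag{5}$$

**(A), (E3).** The function $D$ is subadditive and positively homogeneous. Grouping the terms of (5) by outcome therefore gives $\sum_ap_aD(\rho_a)\le D(\rho)$, which is (A). A single outcome gives $\|\Lambda(\rho)\|_\gamma\le\|\rho\|_\gamma$, and $f$ is nondecreasing.

**(E0), (E2).** By (3), $\|\rho\|_\gamma\ge1$, so $E_f$ is defined and nonnegative. If $J$ is a tensor product of isometries, apply (5) first to $J^*$ and then to $J$:

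$$D(\rho)=D\big(J^*(J\rho J^*)J\big)\le D(J\rho J^*)\le D(\rho).$$

**(E1).** If $\rho$ is separable, take $v_k=u_k$ in (3).

**(E4).** A convex nondecreasing function of a norm is convex.

**(F).** Write (4) as $\rho+N=S$. Then $N\ge0$, and $S/\operatorname{Tr}S$ is a separable state. If $D(\rho)=0$, then by (3) we can make $\|N\|_1=\operatorname{Tr}N$ arbitrarily small. So $\rho$ is a limit of separable states, and hence is separable. ∎

This completes the proof. Nothing below is needed for it.

## 4. Complements

**Other readings of (E3).** For a trace-decreasing separable operation we still have

$$\|\Lambda(\rho)\|_\gamma=\operatorname{Tr}\Lambda(\rho)+D(\Lambda(\rho))\le\|\rho\|_\gamma.$$

Since $s\log s\le0$ on $[0,1]$, Rudolph's function $\|\cdot\|_\gamma\log\|\cdot\|_\gamma$ does not increase even when evaluated on unnormalized outputs. By continuity, (E3) also holds for limits of LOCC protocols.

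**Incomplete measurements.** When $\sum_ap_a<1$, the Cauchy–Schwarz route of Section 2 gives $\sum_ap_a\|\rho_a\|_\gamma\le\|\rho\|_\gamma$. Inequality (A) is stronger by $1-\sum_ap_a$. This gain cannot always be recovered by adding the missing outcomes. For the projections onto an unextendible product basis [9], the remainder $I-\sum_jK_j^*K_j$ is nonzero and has no nonzero product vector in its range. So no completion by product operators exists.

**Pure states.** Formula (2) also gives the explicit values in [1], Proposition 7 and Corollary 8; the latter is credited there to Uhlmann. Let $n=2$, let $(e_i)$ and $(g_i)$ be orthonormal families, and put $w_i=e_i\otimes g_i$. Then

$$X=\sum_{i,j}c_{ij}w_iw_j^*\quad\Longrightarrow\quad\|X\|_\gamma=\sum_{i,j}|c_{ij}|.$$

The inequality "$\le$" follows from (1). For a product vector $u=x\otimes y$, Cauchy–Schwarz gives $\sum_i|w_i^*u|=\sum_i|e_i^*x|\,|g_i^*y|\le\|u\|$. Thus every decomposition of $X$ satisfies

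$$\sum_{i,j}|c_{ij}|=\sum_{i,j}|w_i^*Xw_j|\le\sum_k\|u_k\|\|v_k\|\le\tfrac12\sum_k\big(\|u_k\|^2+\|v_k\|^2\big),$$

and (2) gives "$\ge$".

In particular, $\psi=\sum_i\sqrt{p_i}\,w_i$ has $\|\psi\psi^*\|_\gamma=(\sum_i\sqrt{p_i})^2$. On a Bell state Rudolph's measure is $2\log2$, whereas the reduced entropy is $\log2$. This recovers Proposition 14 of [1].

## 5. Infinite dimensions

Because the proof never uses an optimal decomposition, it extends to infinite dimensions. Let the $H_i$ have countable orthonormal bases. For trace-class $X$, allow countable sums in (1), with $\inf\emptyset=\infty$. Then $\|\cdot\|_\gamma$ is countably subadditive. As usual, call a state separable if it is a trace-norm limit of finite mixtures of product states.

Arveson [6] proved the criterion below when all factors but one are finite dimensional. Aniello [7] proved it for two arbitrary factors.

**Proposition.** For any $n$, formula (3) holds with countable decompositions satisfying $\sum_k(\|u_k\|^2+\|v_k\|^2)<\infty$, and (5) holds. A state $\rho$ is separable if and only if $\|\rho\|_\gamma=1$.

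*Proof.* The series in the proofs of the Lemma, (5) and (F) converge absolutely in trace norm, so those proofs apply unchanged. It remains to show that a separable $\rho$ has $\|\rho\|_\gamma\le1$.

Choose finite-rank projections $P_m=P_{m1}\otimes\cdots\otimes P_{mn}$ increasing strongly to $I$, with $\operatorname{Tr}(I-P_m)\rho\le4^{-m}$. Then $\rho_m=P_m\rho P_m\to\rho$ in trace norm. Compression by $P_m$ preserves product vectors. By closedness in finite dimensions, each $\rho_m$ is therefore a finite sum of terms $uu^*$ with $u$ a product vector. In particular, $\|\rho_m\|_\gamma\le1$.

Fix $m$ and write $\rho_{m+1}=\sum_ku_ku_k^*$ in this way. Put $z_k=(I-P_m)u_k$. Then

$$\sum_k\|u_k\|^2\le1,\qquad\sum_k\|z_k\|^2=\operatorname{Tr}(P_{m+1}-P_m)\rho\le4^{-m}.$$

Each $z_k$ is the sum of the $n$ mutually orthogonal product vectors

$$\big(P_{m1}\otimes\cdots\otimes P_{m,i-1}\otimes(I-P_{mi})\otimes I\otimes\cdots\otimes I\big)u_k,\qquad 1\le i\le n,$$

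each of norm at most $\|z_k\|$. Since $\rho_{m+1}-\rho_m=\sum_k\big(z_ku_k^*+(P_mu_k)z_k^*\big)$, we get

$$\|\rho_{m+1}-\rho_m\|_\gamma\le2n\sum_k\|u_k\|\|z_k\|\le2n\,2^{-m}.$$

Finally, $\rho=\rho_M+\sum_{m\ge M}(\rho_{m+1}-\rho_m)$ gives $\|\rho\|_\gamma\le1+4n\,2^{-M}$ for every $M$. ∎
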